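# Rokhlin's criteria for asymptotic arbitrage in four steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rokhlin characterized both the absence of asymptotic arbitrage and the presence of strong asymptotic arbitrage through the numéraire portfolios of a large financial market. His criteria involve tightness, contiguity, entire separation and Hellinger integrals. We prove all of them, under the original hypotheses, by one cycle of four implications. The cycle consists of a rescaling, two uses of Markov's inequality and one use of Hölder's inequality. It also gives the largest possible success probability of an asymptotic arbitrage.

## 1. The theorem

For each $n$, let $(\Omega^n,\mathcal F^n_T,(\mathcal F^n_t),P^n)$ be a filtered probability space. Time is discrete or continuous, the horizon is $T=T(n)$, and $\mathcal F^n_0$ is trivial up to null sets. We use three families of processes.

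- $\mathcal X^n$, the value processes, is a family of nonnegative adapted processes. It contains the constant $1$ and is closed under multiplication by positive constants.
- $\mathcal X^n_1$ consists of the members of $\mathcal X^n$ with initial value $1$.
- $\mathcal D^n$ consists of the strictly positive adapted processes $Z^n$ with $Z^n_0=1$ such that $Z^nX^n$ is a supermartingale for every $X^n\in\mathcal X^n$.

As in [R], we assume that there is a *numéraire portfolio*: a strictly positive $V^n\in\mathcal X^n_1$ with $1/V^n\in\mathcal D^n$.

We usually omit the index $n$. The letters $X,Y,Z,A$ always denote sequences with
$$X^n\in\mathcal X^n,\qquad Y^n\in\mathcal X^n_1,\qquad Z^n\in\mathcal D^n,\qquad A^n\in\mathcal F^n_T .$$
Unmarked limits are taken as $n\to\infty$, and $\alpha$ always lies in $(0,1)$. The supermartingale property is used only through
$$E[Z_TX_T]\le X_0,\qquad\text{and in particular}\qquad E Z_T\le1. \tag{1}$$
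Thus $Q_Z(A)=E[Z_T\mathbf 1_A]$ defines a sequence of sub-probability measures.

The notions to be compared are the following.

- **NAA** (no asymptotic arbitrage): $X_0\to0$ implies $P(X_T\ge1)\to0$.
- **SAA** (strong asymptotic arbitrage): some $X$ has $X_0\to0$ and $\limsup P(X_T\ge1)=1$.
- **Contiguity**, $P\lhd Q_Z$: $Q_Z(A)\to0$ implies $P(A)\to0$.
- **Entire separation**, $P\bigtriangleup Q_Z$: for some $A$, we have $Q_Z(A)\to0$ and $P(A)\to1$ along a common subsequence.

For tails and Hellinger integrals we write
$$\tau(Y)=\inf_{M>0}\,\limsup P(Y_T\ge M),\qquad h_\xi(\alpha)=\liminf E\,\xi_T^{\alpha},$$
where $\xi=Z$ or $\xi=1/Y$, with $1/0=\infty$. So $\tau(Y)=0$ says that $(Y^n_T\mid P^n)$ is tight, and $\tau(Y)=1$ says that $\limsup P(Y_T\ge M)=1$ for every $M$.

**Theorem 1 (Rokhlin).** *In each column, the seven conditions are equivalent.*

| Absence of asymptotic arbitrage | Strong asymptotic arbitrage |
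|---|---|
| **N1.** NAA | **S1.** SAA |
| **N2.** $\tau(Y)=0$ for every $Y$ | **S2.** $\tau(Y)=1$ for some $Y$ |
| **N3.** $\tau(V)=0$ | **S3.** $\tau(V)=1$ |
| **N4.** $P\lhd Q_{1/V}$ | **S4.** $P\bigtriangleup Q_{1/V}$ |
| **N5.** $P\lhd Q_Z$ for some $Z$ | **S5.** $P\bigtriangleup Q_Z$ for every $Z$ |
| **N6.** $\lim_{\alpha\downarrow0}h_{1/V}(\alpha)=1$ | **S6.** $h_{1/V}(\alpha)=0$ for some $\alpha$ |
| **N7.** $\lim_{\alpha\downarrow0}h_Z(\alpha)=1$ for some $Z$ | **S7.** $h_{1/Y}(\alpha)=0$ for some $Y$ and $\alpha$ |

This is the main result of [R], where it is stated in four parts. In the arXiv numbering, rows 1–5 are Theorems 2.1 and 2.2, and rows 1, 6 and 7 are Theorems 2.7 and 2.8. The later sections of [R] apply it to particular models.

## 2. Previous work and what is new

Kabanov and Kramkov [KK1] introduced large financial markets and related NAA to contiguity when the small markets are complete. Klein and Schachermayer [KS] and Kabanov and Kramkov [KK2] treated incomplete markets using families of martingale measures. Rokhlin [R] replaced these families by the numéraire portfolios and proved Theorem 1. Bálint and Schweizer [BS] later extended the characterization of NAA to a discounting-invariant setting. For probability measures, Hellinger criteria for contiguity and entire separation are classical; see [L] and [JS, Chapter V]. None of these results is used below.

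The simplest earlier proof of Theorem 1 that I know is Rokhlin's, which is already elementary. It proves N1–N5 and S1–S5 by two separate cycles, each with three nontrivial implications. It then attaches the Hellinger conditions through a lemma with three inequalities and three corollaries.

The new contribution is a shorter proof, based on two changes.

1. **The success probability is carried through the argument.** Each implication preserves a level $p$. SAA is the case $p=1$, and NAA is failure at every $p>0$. One argument therefore serves both columns.

2. **The Hellinger integral is placed inside the cycle.** It is the link from separating events to the tails of $V$. Only the easy direction of the relation between Hellinger integrals and tails then needs a proof, since the other follows by going round the cycle. One application of Hölder's inequality replaces all four truncation estimates of [R].

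The individual tools are not new. The rescaling in Step 1 and the Markov bounds in Steps 2 and 4 also occur in [R]. The bound in Step 3 comes from the two-set case of the classical data-processing inequality for Hellinger integrals; see [EH, Theorem 1].

## 3. The proof

For $p\in[0,1]$, consider four statements:

$$
\begin{array}{ll}
\mathrm{Tail}_p(Y): & \tau(Y)\ge p;\\[2pt]
\mathrm{Arb}_p: & \text{some } X \text{ has } X_0\to0 \text{ and } \limsup P(X_T\ge1)\ge p;\\[2pt]
\mathrm{Sep}_p(Z): & \text{some } A \text{ has } Q_Z(A)\to0 \text{ and } \limsup P(A)\ge p;\\[2pt]
\mathrm{Hel}_p(Z): & \liminf_{\alpha\downarrow0}h_Z(\alpha)\le 1-p .
\end{array}
$$

In the following steps, $p$, $Y$ and $Z$ are arbitrary. The cycle closes when $Y=V$ and $Z=1/V$.

**Step 1: $\mathrm{Tail}_p(Y)\Rightarrow\mathrm{Arb}_p$.** Choose $0=n_0<n_1<n_2<\cdots$ with $P^{n_k}(Y^{n_k}_T\ge k)\ge p-1/k$ for $k\ge1$. Take $X^n=Y^n/k$ for $n_{k-1}<n\le n_k$.

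**Step 2: $\mathrm{Arb}_p\Rightarrow\mathrm{Sep}_p(Z)$.** Take $A=\{X_T\ge1\}$. By (1),
$$Q_Z(A)\le E[Z_TX_T]\le X_0\to0 .$$

**Step 3: $\mathrm{Sep}_p(Z)\Rightarrow\mathrm{Hel}_p(Z)$.** Hölder's inequality gives $E[Z_T^\alpha\mathbf 1_B]\le Q_Z(B)^\alpha P(B)^{1-\alpha}$ for every event $B$. Add the cases $B=A$ and $B=A^c$. Since both measures have mass at most $1$,
$$E Z_T^\alpha\le Q_Z(A)^\alpha+\bigl(1-P(A)\bigr)^{1-\alpha}.$$
Taking the lower limit in $n$ gives
$$h_Z(\alpha)\le(1-p)^{1-\alpha}. \tag{2}$$
Now let $\alpha\downarrow0$.

**Step 4: $\mathrm{Hel}_p(1/V)\Rightarrow\mathrm{Tail}_p(V)$.** For any $Y$ and $M>0$, Markov's inequality gives $P(Y_T<M)\le M^\alpha E\,Y_T^{-\alpha}$. Hence
$$\limsup P(Y_T\ge M)\ge 1-M^\alpha h_{1/Y}(\alpha). \tag{3}$$
Put $Y=V$ and take the upper limit as $\alpha\downarrow0$. This shows that the left side is at least $p$ for every $M$.

It remains to read off the two columns.

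**Left column.** The statements $\mathrm{Tail}_p(Y)$, $\mathrm{Arb}_p$, $\mathrm{Sep}_p(Z)$ and $\mathrm{Hel}_p(Z)$ fail for every $p>0$ exactly when, respectively,
$$\tau(Y)=0,\qquad \text{NAA holds},\qquad P\lhd Q_Z,\qquad \lim_{\alpha\downarrow0}h_Z(\alpha)=1 .$$
For the last of these, note that $EZ_T^\alpha\le(EZ_T)^\alpha\le1$. The contrapositives of Steps 1–4, together with the choices $Y=V$ and $Z=1/V$, give
$$\mathrm{N1}\Rightarrow\mathrm{N2}\Rightarrow\mathrm{N3}\Rightarrow\mathrm{N6}\Rightarrow\mathrm{N4}\Rightarrow\mathrm{N5}\Rightarrow\mathrm{N1},\qquad \mathrm{N6}\Rightarrow\mathrm{N7}\Rightarrow\mathrm{N5}.$$

**Right column.** Take $p=1$. Then $\mathrm{Arb}_1$ is SAA, and $\mathrm{Sep}_1(Z)$ is $P\bigtriangleup Q_Z$ (put $A^n=\varnothing$ off the subsequence). By (2), entire separation gives $h_Z(\alpha)=0$ for every $\alpha$. By (3), if $h_{1/Y}(\alpha)=0$ for one $\alpha$, then $\tau(Y)=1$. With Steps 1 and 2, this gives
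$$\mathrm{S1}\Rightarrow\mathrm{S5}\Rightarrow\mathrm{S4}\Rightarrow\mathrm{S6}\Rightarrow\mathrm{S3}\Rightarrow\mathrm{S2}\Rightarrow\mathrm{S1},\qquad \mathrm{S6}\Rightarrow\mathrm{S7}\Rightarrow\mathrm{S2}.$$
This proves Theorem 1. ∎

The proof also shows that S6 may equivalently be required for every $\alpha$, or in the limit $\alpha\downarrow0$, as noted in [R, Remark 2.1].

## 4. Between the two extremes

The same cycle describes markets in which neither NAA nor SAA holds.

**Corollary 2.** *The maximum and the limit below exist, and*
$$\max_{X:\;X_0\to0}\ \limsup P(X_T\ge1)\;=\;\tau(V)\;=\;1-\lim_{\alpha\downarrow0}h_{1/V}(\alpha).$$
*The maximum is attained by $X^n=\varepsilon_nV^n$ for suitable constants $\varepsilon_n\downarrow0$.*

*Proof.* Put $p=\tau(V)$. Step 1 gives an $X$ of the stated form with $\limsup P(X_T\ge1)\ge p$. Step 2 and (2) then give $\limsup_{\alpha\downarrow0}h_{1/V}(\alpha)\le1-p$.

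For $p<q\le1$, the statement $\mathrm{Tail}_q(V)$ is false. By Steps 2–4, so are $\mathrm{Arb}_q$ and $\mathrm{Hel}_q(1/V)$. Thus no $X$ with $X_0\to0$ does better than $p$, and $\liminf_{\alpha\downarrow0}h_{1/V}(\alpha)\ge1-p$. ∎

The second equality is the case $Z=1/V$ of [R, Corollary 2.4]. There it is an input to the main theorem, whereas here it is a consequence of the cycle. The first equality, which identifies this number as the optimal success probability, is not stated in [R].

## 5. Comparison with the original proof

| Ingredient of [R, Section 2] | In this proof |
|---|---|
| Rescaling, once for NAA and once for SAA | Done once (Step 1) |
| Markov bound under $Q_Z$, applied once for each | Applied once (Step 2) |
| Markov bound for negative moments (Lemma 2.3) | Kept (Step 4) |
| Truncation of $V_T$ for contiguity (Theorem 2.1) | Not needed |
| Truncation of $V_T$ for entire separation (Theorem 2.2) | Not needed |
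| Three-region estimate of negative moments, with two cutoffs (Lemma 2.3) | Not needed |
| Comparison of two tails, with two cutoffs (Lemma 2.3, Corollary 2.6) | Not needed |
| Two-way passage between tails and Hellinger integrals, including a fourfold iterated limit (Corollaries 2.4, 2.5) | Not needed |

The only added ingredient is the Hölder bound of Step 3. The original proof uses three nontrivial implications for N1–N5 alone. Here four implications give all fourteen conditions.
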